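\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of the dimension of the Markov spectrum]{H\"older continuity and exact modulus of continuity for the dimension of the Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

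\begin{abstract}
Let $d(t)$ be the Hausdorff dimension of the part of the Markov, or Lagrange, spectrum lying below $t$. We show that $d$ is locally H\"older continuous on $(3,\infty)$ and that, for small $\eps$, its largest increment over an interval of length $\eps$ is exactly $d(3+\eps)$. The proofs use inducing schemes whose short branches survive a change of $t$ and whose return times have uniform exponential tails.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{Lagrange value} of an irrational number $\alpha$ is
\[
k(\alpha)=\limsup_{q\to\infty}\frac1{q\operatorname{dist}(q\alpha,\Z)},
\]
and the \emph{Lagrange spectrum} $\mathbf L$ is the set of finite values of $k$. The \emph{Markov spectrum} $\mathbf M$ is the set of finite values of $\sqrt{\operatorname{disc}Q}/\inf_{\Z^2\setminus\{0\}}|Q|$, for $Q$ an indefinite real binary quadratic form. Both sets are closed. Below $3$ they reduce to a sequence converging to $3$, and both contain a half-line; see \cite{CF}. The transition between these two regimes is measured by
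\[
d(t)=\dim_H\big(\mathbf M\cap(-\infty,t)\big)=\dim_H\big(\mathbf L\cap(-\infty,t)\big).
\]
Moreira \cite{Mo} proved that these dimensions agree and that $d$ is continuous. It becomes positive right after $3$ and reaches $1$ at $3.334384\ldots$, a value computed in \cite{MMPV}. Continuity was extended to generic spectra of conservative horseshoes in \cite{CMM}.

The modulus of continuity of $d$ is much less well understood. The best general bound we know of, also from \cite{Mo}, has order $\log\log|\log\eps|/\log|\log\eps|$ on intervals of length $\eps$. At the point $3$, Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} found a precise expansion of $d(3+\eps)$, with leading term $2\log|\log\eps|/|\log\eps|$. Thus $d$ is not H\"older at $3$, and an exponential gap separates the upper and lower bounds for its modulus. For one-dimensional maps with a moving hole much more is known: see \cite{U} for continuity of the dimension, and \cite{CT,BR} for H\"older exponents. There the hole is bounded by finitely many points. For the Markov spectrum its boundary is a curve, which couples the future of an orbit to its whole past.

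In this work we close the gap. We prove that $3$ is the only point where $d$ fails to be H\"older, and that the modulus of continuity of $d$ at small scales is the function $\eps\mapsto d(3+\eps)$ itself.

The guiding idea is due to Alves, Carvalho and Freitas \cite{ACF}. They obtain continuity of the SRB entropy by describing each map through a horseshoe with variable return times, in the sense of \cite{Y}. The finitely many branches with bounded return time are matched for nearby maps, and a uniform tail makes the others negligible. Here the parameter is the size of the hole. We match all branches with return time up to a multiple of $|\log\eps|$, and we prove that the tails are uniformly exponential. Close to $3$ the constants of this construction degenerate, and a second inducing scheme, based on reflections, is needed.

\subsection{Subshifts and dimension}
Write $\N=\{1,2,\dots\}$. For $a\in\N^\Z$ set
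\[
x_n=[a_n;a_{n+1},\dots],\qquad y_n=[0;a_{n-1},a_{n-2},\dots],\qquad\lambda_n(a)=x_n+y_n.
\]
By Perron's description, $\mathbf M$ is the set of finite values of $\sup_n\lambda_n(a)$. Let $\Sigma_t$ be the subshift on which $\sup_n\lambda_n\le t$, and $\W_t$ the set of finite words occurring in it. For a word $u$, let $|u|$ be its length and $q(u)$ the denominator of $[0;u]$, with $q(\emptyset)=1$. For a set of words $F$ put
\[
S_s(F)=\sum_{u\in F}q(u)^{-2s},\qquad D(t)=\inf\{s\ge0:\ S_s(\W_t)<\infty\}.
\]
Then $D$ is non-decreasing, $D\le1$, and $D(t)$ is the upper box dimension of the set $\{[0;a_1,a_2,\dots]:a\in\Sigma_t\}$. We use two known results.

\begin{itemize}
\item[(\textbf{K$_1$})] \cite[Theorem 1 and its proof]{Mo}: $D$ is continuous, it is positive exactly on $(3,\infty)$, and $D(t)=\dim_H\{\alpha:k(\alpha)\le t\}$. Moreover, $d=\min\{1,2D\}$ and $d(\sqrt{12})=1$.
\item[(\textbf{K$_2$})] \cite{EGMR}: if $W$ is the Lambert function and $c_0=-\log\log\frac{3+\sqrt5}2$, then as $\eps\to0^+$
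\[
d(3+\eps)=2\,\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right).
\]
\end{itemize}

\subsection{Uniform families}
A \emph{return structure} consists of a finite set of \emph{states} and a set of \emph{branches}. Each branch $e$ has an initial state, a terminal state, and a non-empty word as its \emph{label}. The \emph{return time} $R(e)$ is the length of the label, and $q(e)$ is the value of $q$ on it. A \emph{path} is a sequence of branches, each starting where the previous one ends. Its label is obtained by concatenation. The empty path is allowed.

\begin{definition}
A \emph{uniform family at $t_0>3$} assigns a return structure to each $t$ in a neighbourhood of $t_0$ and each integer $N\ge N_0$, in such a way that the following hold.
\begin{itemize}
\item[(\textbf{U$_0$})] \emph{Common constants:} there are at most $V$ states. The numbers $V$, $N_0$, and the numbers $C,\delta>0$ and $0<s_0<D(t_0)$ below, do not depend on $(t,N)$.
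\item[(\textbf{U$_1$})] \emph{Coding:} there is a set of words $\mathcal R$ with $S_{s_0}(\mathcal R)<\infty$ such that each word of $\W_t$ has the form $rur'$, with $r,r'\in\mathcal R$ and $u$ the label of a path.
\item[(\textbf{U$_2$})] \emph{Matching:} the label of any bi-infinite path made of branches with $R\le N/2$ belongs to $\Sigma_{t-2^{-N}}$.
\item[(\textbf{U$_3$})] \emph{Uniform tail:} $\sum_{R(e)=n}q(e)^{-2s_0}\le Ce^{-\delta n}$ for all $n\ge1$.
\end{itemize}
\end{definition}

\begin{remark}
Conditions (\textbf{U$_2$}) and (\textbf{U$_3$}) are quantitative counterparts of the matching of sublattices and of the uniform tail in \cite{ACF}. We never need the coding to be injective.
\end{remark}

\subsection{Statement of results}

\begin{maintheorem}\label{thA}
There is a uniform family at every $t_0>3$. The functions $D$ and $d$ are locally H\"older continuous on $(3,\infty)$.
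\end{maintheorem}

The exponent given by the proof is divided by the number of states, and we do not claim that it is optimal. Near $3$ this loss can be removed.

\begin{maintheorem}\label{thB}
There is $\eta_0>0$ such that, for all $3<t\le3+\eta_0$ and $\eps>0$,
\[
D(t+\eps)-D(t)\le(t-3)^{-8}\,\eps^{D(t)}.
\]
\end{maintheorem}

\begin{maintheorem}\label{thC}
There is $\eps_0>0$ such that, for all $0<\eps\le\eps_0$,
\[
\max_{t\in\R}\big(d(t+\eps)-d(t)\big)=d(3+\eps).
\]
In particular, the modulus of continuity of $d$ has the expansion in \emph{(\textbf{K$_2$})}, and is asymptotic to $2\log|\log\eps|/|\log\eps|$.
\end{maintheorem}

The \emph{local H\"older exponent} of $d$ at $t$ is the supremum of those $\gamma$ for which $d$ is $\gamma$-H\"older on some neighbourhood of $t$. Let $\mathbf E$ be the set of points at which $D$ is not locally constant.

\begin{maincorollary}\label{coD}
If an open interval in $(3,\infty)$ meets $\mathbf E$, the intersection has positive Hausdorff dimension. At each $t\in\mathbf E\cap(3,3+\eta_0)$ the local H\"older exponent of $d$ lies in $[d(t)/2,d(t)]$.
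\end{maincorollary}

Some ingredients have earlier sources. Splicing admissible words at positions where they agree is central in \cite{Mo}. Bounding a language by a core that can be glued, together with ends of smaller growth, is the strategy of Climenhaga and Thompson \cite{ClT}. The identity \eqref{eq:three} and the recurrence \eqref{eq:vieta} come from Markov's theory; see \cite{Bo}.

\section{Continued fractions and Poincar\'e series}

In this section we collect the elementary estimates used throughout. Let $u^T$ denote the reverse of the word $u$. Recall that
\begin{equation}\label{eq:q}
q(u^T)=q(u),\qquad q(u)q(v)\le q(uv)\le2q(u)q(v),\qquad q(u)^2\ge2^{|u|-1},
\end{equation}
and that $q(u)\le(A+1)^{|u|}$ when the letters of $u$ are at most $A$. In particular, the series $S_s$ of a set of concatenations is at most the product of the series of the factors.

The numbers $[0;u,\dots]$ fill an interval, the \emph{cylinder} of $u$, of length between $\frac12q(u)^{-2}$ and $q(u)^{-2}$. Hence, if $a$ and $a'$ agree at the positions of an interval $[i,j]\ni n$, then
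\begin{equation}\label{eq:pert}
|\lambda_n(a)-\lambda_n(a')|\le q(a_i\dots a_{n-1})^{-2}+q(a_{n+1}\dots a_j)^{-2},
\end{equation}
where a term is omitted if the corresponding end is infinite. Reversing a sequence only reverses the order of the values $\lambda_n$.

\begin{lemma}\label{le:free}
Let $F$ be a set of words.
\begin{enumerate}
\item If the words of $F$ have a common length and all their concatenations belong to $\W_t$, then $S_{D(t)}(F)\le4$.
\item If $S_{s'}(\{u\in F:|u|=n\})\le K$ for every $n$, then $S_s(F)\le4K/(s-s')$ whenever $0<s-s'\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case of length zero is trivial. Otherwise distinct concatenations are distinct words. For $s>D(t)$, \eqref{eq:q} gives $\sum_{j\ge1}(4^{-s}S_s(F))^j\le S_s(\W_t)<\infty$. So $S_s(F)<4^s$, and we let $s\downarrow D(t)$.

(2) By \eqref{eq:q}, $S_s(F)\le K\sum_{n\ge0}2^{-(s-s')(n-1)}\le4K/(s-s')$.
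\end{proof}

\section{H\"older continuity}

Here we prove Theorem~\ref{thA}. We first show that a uniform family gives H\"older continuity, and then we build one.

\subsection{Comparison of the dimensions}

\begin{proposition}\label{pr:compare}
If there is a uniform family at $t_0$, then $D$ is H\"older continuous on a neighbourhood of $t_0$.
\end{proposition}

\begin{proof}
Fix $(t,N)$, put $D'=D(t-2^{-N})$, and take $s\ge s_0$ with $D'<s\le1$. Call a branch \emph{short} if $R\le N/2$ and \emph{long} otherwise. The constants $C_i$ depend only on those in (\textbf{U$_0$}).

Closed paths of short branches based at a given state can be concatenated freely and indefinitely. By (\textbf{U$_2$}) and Lemma~\ref{le:free}, the set of their labels has series $S_s$ at most $16/(s-D')$.

Given any path of short branches, follow it until its last visit to its initial state, then take one branch, and repeat. This splits it into at most $V$ closed paths separated by single branches. By (\textbf{U$_3$}), the sum of $q(e)^{-2s}$ over all branches is bounded. Hence the set $F$ of labels of paths of short branches satisfies
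\[
S_s(F)\le C_1(s-D')^{-V}.
\]
Again by (\textbf{U$_3$}), the sum of $q(e)^{-2s}$ over the long branches is at most $C_2e^{-\delta N/2}$. Cutting paths at their long branches and using (\textbf{U$_1$}), we get
\[
S_s(\W_t)\le S_s(\mathcal R)^2\sum_{j\ge0}S_s(F)^{j+1}\big(C_2e^{-\delta N/2}\big)^j.
\]
This is finite if $(s-D')^V>C_1C_2e^{-\delta N/2}$. As $D\le1$, it follows that
\[
D(t)\le\max\big\{s_0,\ D(t-2^{-N})+C_3e^{-\delta N/(2V)}\big\}.
\]
By continuity, $D(t)>s_0$ for $t$ near $t_0$. Since $D$ is monotone, it is H\"older near $t_0$ with exponent $\delta/(2V\log2)$.
\end{proof}

\subsection{Words close to the hole}
Fix $t_0>3$, and set $D_0=D(t_0)>0$ and $A=\lfloor t_0\rfloor+1$. For $t\le t_0+1$ the letters of $\Sigma_t$ are at most $A$. Define $\theta\in(0,1)$ and $\delta>0$ by
\[
(A+1)^{2\theta}=2,\qquad e^{4\delta}=2^{D_0\theta/48}.
\]

\begin{lemma}\label{le:apriori}
There are $s_0\in[D_0/2,D_0)$, $t_1\in(t_0,t_0+1)$ and $C_0\ge1$ such that, for all $t\le t_1$ and $n\ge0$,
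\[
S_{s_0}(\{u\in\W_t:|u|=n\})\le C_0e^{\delta n}.
\]
\end{lemma}

\begin{proof}
We have $S_s(\W_{t_0})<\infty$ for all $s>D_0$, and $q(u)\le(A+1)^{|u|}$. So there is $n_0\ge1$ with $S_{D_0}(\{u\in\W_{t_0}:|u|=n_0\})<e^{\delta n_0}$. This strict inequality persists for some $s_0<D_0$. By compactness, $\W_{t_1}$ and $\W_{t_0}$ have the same words of length $n_0$ if $t_1>t_0$ is close to $t_0$. It remains to cut words into blocks of length $n_0$.
\end{proof}

Let $t\le t_1$, $N\in\N$ and $a\in\Sigma_t$. For $i\in\Z$, let $k_i$ be the least $k\in\{0,\dots,N-1\}$ such that $\lambda_i(a)\le t-2^{3-k}$, and let $k_i=N$ if there is none. Put $I_i=[i-k_i,i+k_i]$. By \eqref{eq:q} and \eqref{eq:pert},
\begin{equation}\label{eq:safe}
k_i<N\ \text{ and }\ a'=a\text{ on }I_i\quad\Longrightarrow\quad\lambda_i(a')\le t-2^{-N}.
\end{equation}

On the other hand, a large $k_i$ makes the past of $i$ almost determine its future. If $k_i=k\ge1$, then $0\le t-\lambda_i(a)<2^{4-k}$. So the word $a_{i-k}\dots a_{i-1}$ confines $x_i$ to an interval of length $2^{5-k}$. The words of length $\lfloor\theta k\rfloor$ correspond to disjoint intervals of values of $x_i$, each of length at least $2^{-k-1}$. Therefore
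\begin{equation}\label{eq:forced}
\text{given $k$ and $a_{i-k}\dots a_{i-1}$, there are at most $66$ choices for }a_i\dots a_{i+\lfloor\theta k\rfloor-1}.
\end{equation}

Let $m\in\N$. A word is \emph{covered} if it occurs in some $a\in\Sigma_t$ on an interval of positions $P$ such that at least half of $P$ lies in intervals $I_i\subset P$ with $k_i>m$.

\begin{lemma}\label{le:covered}
There is $m$, independent of $(t,N)$, such that the covered words of length $n$ have series $S_{s_0}$ at most $C_0e^{-\delta n}$.
\end{lemma}

\begin{proof}
Assume $m\ge4/\theta$. By the Vitali covering lemma, a covered word of length $n$ contains pairwise disjoint intervals $I_i$, with $k_i>m$, of total length at least $n/6$. Their number $r$ is at most $n/(2m)$. Each contains a block as in \eqref{eq:forced}, which we call forced, of length $\lfloor\theta k_i\rfloor\ge\theta(2k_i+1)/4$. So the forced blocks have total length at least $\theta n/24$.

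Fix the $r$ intervals and sum over the word from left to right. The $r+1$ blocks that are not forced belong to $\W_t$, and by Lemma~\ref{le:apriori} they contribute at most $C_0^{r+1}e^{\delta n}$. By \eqref{eq:forced} and \eqref{eq:q}, a forced block of length $j$ contributes at most $66\cdot2\cdot2^{-D_0j/2}$. The total is at most
\[
C_0\,(132\,C_0)^{n/(2m)}\,e^{\delta n}\,e^{-4\delta n}.
\]
The intervals can be chosen in at most $\sum_{j\le n/m}\binom nj$ ways. For $m$ large, both this number and $(132\,C_0)^{n/(2m)}$ are at most $e^{\delta n}$, for all $n$.
\end{proof}

\subsection{Construction of the family}
Fix $m$ as in Lemma~\ref{le:covered} and let $N>2m$. We say that $p\in\Z$ is a \emph{return} of $a\in\Sigma_t$ if
\[
k_i\le m+|i-p|\quad\text{for all }i\in\Z.
\]
The states are the words of length $2m+1$ with letters at most $A$. The branches are the words $a_{p-m}\dots a_{p'+m}$, where $p<p'$ are consecutive returns of some $a\in\Sigma_t$. The initial and terminal states of a branch are its first and last $2m+1$ letters, and its label is $a_{p+1}\dots a_{p'}$. Note that
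\begin{equation}\label{eq:inside}
I_i\subset[p-m,p'+m]\quad\text{for }p\le i\le p'.
\end{equation}
Condition (\textbf{U$_0$}) is clear, and we check the others.

\smallskip
(\textbf{U$_2$}). If $R=p'-p\le N/2$, then $k_i\le m+R<N$ for $p\le i\le p'$. The label of a bi-infinite path contains the whole word of each of its branches in the corresponding place. So \eqref{eq:safe} and \eqref{eq:inside} apply at every position.

\smallskip
(\textbf{U$_3$}). There are boundedly many branches with $R=1$. Let $R\ge2$ and $p<j<p'$. As $j$ is not a return, $k_i>m+|i-j|$ for some $i$. As $p$ and $p'$ are returns, $i$ is closer to $j$ than to either of them, so $p<i<p'$. Thus $j\in I_i\subset[p-m,p'+m]$ and $k_i>m$. Such intervals cover at least $\max\{R-1,2m+3\}$ of the $R+2m+1$ positions of the branch, which is therefore a covered word. The value of $q$ on this word is at most $4(A+1)^{2m+1}$ times its value on the label. Hence Lemma~\ref{le:covered} gives (\textbf{U$_3$}).

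\smallskip
(\textbf{U$_1$}). Let $\mathcal R$ consist of the words having an occurrence without returns, possibly followed by one more letter. Cutting a word of $\W_t$ at its first and last returns gives the required decomposition. A position $j$ that is not a return lies in an interval $I_i\subset[j-2N,j+2N]$ with $k_i>m$. So an occurrence without returns and of length at least $8N$ is a covered word, and $S_{s_0}(\mathcal R)<\infty$ by Lemma~\ref{le:covered}.

\smallskip
This family is uniform at $t_0$. Theorem~\ref{thA} follows from Proposition~\ref{pr:compare} and (\textbf{K$_1$}).

\section{Uniform estimates near 3}

In this section we prove Theorem~\ref{thB}. The power $V$ in the proof of Proposition~\ref{pr:compare} appeared because a path might be unable to come back to a state it has left. We now induce at places where a sequence can be reflected, so that it can always come back.

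Throughout, $t=3+\eta$ with $0<\eta\le\eta_0\le10^{-2}$, and
\[
D=D(t),\qquad\kappa=10^{-6}\eta.
\]
The letter $C$ denotes absolute constants, and $\eta_0$ will be reduced finitely many times. All letters are $1$ or $2$, as they are in $\Sigma_{t'}$ for every $t'<7/2$. A \emph{past} is a left-infinite sequence $\dots a_{-1}a_0$. We identify it with $y=[0;a_0,a_{-1},\dots]$, and write $y^T$ for the right-infinite sequence $a_0a_{-1}\dots$. For $0\le\sigma\le\kappa$, let $T(y,\sigma)$ be the set of words $a_1\dots a_n$ that extend to a sequence $a$ with past $y$ and
\begin{equation}\label{eq:T}
\lambda_i(a)\le t-\sigma\,q(a_1\dots a_{i-1})^{-2}\quad\text{for }1\le i\le n.
\end{equation}

\subsection{Reduction to a Poincar\'e series}

\begin{proposition}\label{pr:pole}
For every past $y$ and $D<s\le1$, we have $S_s(T(y,0))\le\eta^{-7}/(s-D)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thB}]
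Put $s=D+\eta^{-8}\eps^D$. We may assume $s\le1$, and then $\eps<1/10$. Let $u\in\W_{t+\eps}$ occur at the positions $1,\dots,|u|$ of a sequence in $\Sigma_{t+\eps}$. Replace by $1$ all letters to the left of a distant position, depending only on $\eps$. By \eqref{eq:pert}, we obtain a sequence $a$ with $\lambda_i(a)\le t+2\eps$ for all $i\ge1$, whose past belongs to a fixed finite set.

Read $u$ from left to right, alternating two steps. First take the longest block, possibly empty, on which $\lambda_i(a)\le t$. It belongs to $T(y,0)$, where $y$ is the past at its start. At the next position $t<\lambda_i(a)\le t+2\eps$; take the shortest block $b$ starting there with $q(b)^2\ge1/\eps$. Given the past, $x_i$ lies in a fixed interval of length $2\eps$. The possible blocks $b$ have $q(b)^2<9/\eps$, so they correspond to disjoint intervals of length at least $\eps/18$. Hence there are at most $38$ of them.

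The process stops with a remainder whose value of $q^2$ is less than $1/\eps$. Writing $Z=\sup_yS_s(T(y,0))$, we obtain
\[
S_s(\W_{t+\eps})\le C_\eps\sum_{j\ge0}Z^{j+1}(38\,\eps^s)^j
\]
for some finite $C_\eps$. By Proposition~\ref{pr:pole}, $38\,\eps^sZ\le38\,\eta<1$. Thus $D(t+\eps)\le s$.
\end{proof}

\subsection{Reflections}
We call $2211$ and its reverse $1122$ the \emph{junctions}. For every $z>1$,
\begin{equation}\label{eq:three}
[2;1,1,z]+[0;2,z]=3=[2;2,z]+[0;1,1,z].
\end{equation}
So in a sequence $y\,g\,J\,g^Ty^T$, with $J$ a junction, $\lambda$ equals $3$ at the letter $2$ adjacent to the middle of $J$.

\begin{definition}
A word $g=a_1\dots a_n$ is \emph{good} for $(y,\sigma)$ if, for both junctions $J$, the sequence $a=y\,g\,J\,g^Ty^T$ satisfies
\begin{equation}\label{eq:good}
\lambda_i(a)\le t-\sigma\,q(a_1\dots a_{i-1})^{-2}-\kappa\,q(a_{i+1}\dots a_n)^{-2}\quad\text{for }1\le i\le n+1.
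\end{equation}
The word $a_{i+1}\dots a_n$ is understood to be empty for $i\ge n$.
\end{definition}

Good prefixes play the role of returns. The next result is the corresponding uniform tail estimate; we leave its proof to Section~\ref{se:tail}.

\begin{proposition}\label{pr:tail}
Given $y$, $\sigma$ and a word $u_0$, let $\mathcal N$ be the set of words in $T(y,\sigma)$ that begin with $u_0$ and have no good prefix longer than $u_0$. Then
\[
S_s(\mathcal N)\le\eta^{-2}q(u_0)^{-2s}\quad\text{for }D\le s\le1.
\]
\end{proposition}

Choose $m$ with $2^{-m}\le\kappa/4<2^{1-m}$, so that $2^m\le C/\eta$. In this section a \emph{state} is a word of length $m$ that is a suffix of a good word, for some $(y,\sigma)$. For a state $w$ and a junction $J$, let $y_{w,J}$ be the past $\dots111\,wJ$. Let $\G(w,J,w')$ be the set of good words for $(y_{w,J},\kappa/2)$ that begin with $w^T$ and end with the state $w'$.

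\begin{lemma}\label{le:glue}
Let $w,w'$ be states and $J,J'$ junctions.
\begin{enumerate}
\item If $g$ is good for $(y,0)$ and ends with $w$, then $g^T\in T(y_{w,J},\kappa/2)$.
\item In any sequence containing $wJw^T$, we have $\lambda\le t$ at the positions of $J$.
\item If $g\in\G(w,J,w')$, then in any sequence containing $wJ\,g\,J'w'^T$ we have $\lambda\le t$ at the positions of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=a_1\dots a_n$. By \eqref{eq:q} and \eqref{eq:pert}, changing a sequence to the right of a block $gJ'w'^T$ changes $\lambda_i$, for $1\le i\le n$, by at most $2^{-m}q(a_{i+1}\dots a_n)^{-2}$. Changing it to the left of a block $wJg$ changes $\lambda_i$ by at most $2^{-m}q(a_1\dots a_{i-1})^{-2}$. Together with \eqref{eq:good}, this gives (3).

For (1), take $y\,g\,J^Tg^Ty^T$, replace by $1$ all letters to the right of $J^Tw^T$, and reverse the sequence.

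For (2), reversal allows us to assume $J=2211$. At a letter $1$ we always have $\lambda<3$. For the other two positions, compare with the sequence $y\,g\,J\,g^Ty^T$ of a good word $g$ ending with $w$. There the values are at most $t-\kappa$ and equal to $3$, respectively. By \eqref{eq:pert} they change by at most $2^{2-m}\le\kappa$.
\end{proof}

\begin{lemma}\label{le:cycle}
For each state $w$ there is a junction $J$ such that, for all states $w'$ and all $D<s\le1$,
\[
S_s(\G(w,J,w'))\le C/(s-D).
\]
\end{lemma}

\begin{proof}
Let $J=2211$. Take $F_1\subset\G(w,J,w_1)$ and $F_2\subset\G(w,J^T,w_2)$, each consisting of words of a single length. Consider the words
\[
g_1\,J\,\tilde g_1^T\,J^T\,g_2\,J\,\tilde g_2^T\,J,\qquad g_1,\tilde g_1\in F_1,\quad g_2,\tilde g_2\in F_2.
\]
Every bi-infinite concatenation of them belongs to $\Sigma_t$. Indeed, each junction is surrounded by a state and its reverse, so Lemma~\ref{le:glue}(2) applies to it. The word $g_1$ is preceded by $wJ$ and $g_2$ by $wJ^T$, so Lemma~\ref{le:glue}(3) applies to them. After reversing the whole sequence, the same holds for $\tilde g_1$ and $\tilde g_2$.

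By Lemma~\ref{le:free}(1) and \eqref{eq:q}, $S_D(F_1)S_D(F_2)\le C_1^2$ for an absolute constant $C_1$. So either $S_D(F_1)\le C_1$ for all choices of $w_1$ and $F_1$, or $S_D(F_2)\le C_1$ for all choices of $w_2$ and $F_2$. Now apply Lemma~\ref{le:free}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pole}]
Let $\G_w$ be the set of good words for $(y,0)$ that end with the state $w$. Group the words of $T(y,0)$ according to their longest good prefix, using the empty word if there is none. There are fewer than $2^m$ words of length less than $m$, so Proposition~\ref{pr:tail} gives
\[
S_s(T(y,0))\le\eta^{-2}\Big(2^m+\sum_wS_s(\G_w)\Big).
\]
Fix $w$ and take $J$ from Lemma~\ref{le:cycle}. By Lemma~\ref{le:glue}(1), the reverses of the words of $\G_w$ belong to $T(y_{w,J},\kappa/2)$, and they begin with $w^T$. Group them according to their longest good prefix of length greater than $m$, using $w^T$ if there is none. A second application of Proposition~\ref{pr:tail} gives
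\[
S_s(\G_w)\le\eta^{-2}\Big(1+\sum_{w'}S_s(\G(w,J,w'))\Big)\le\frac{C\eta^{-3}}{s-D}.
\]
Therefore $S_s(T(y,0))\le C\eta^{-6}/(s-D)$, which suffices for small $\eta_0$.
\end{proof}

\subsection{Gaps and branchings}
We prepare the proof of Proposition~\ref{pr:tail} by translating \eqref{eq:T} into the geometry of $\Z^2$. Fix $y$ and $\sigma$. A vector $v=(p,k)$ has \emph{height} $h(v)=p+ky$. If $h(v)\ge1$, its \emph{position} is $\xi(v)=k/h(v)$. As $y$ is irrational, distinct vectors have distinct heights. Moreover,
\begin{equation}\label{eq:det}
|\xi(v)-\xi(v')|=\frac{|\det(v,v')|}{h(v)h(v')}.
\end{equation}
We represent a number $x>1$ by the point $1/(x+y)$ of $X=(0,1/(1+y))$. The fraction $p/k$ is then represented by $\xi(p,k)$.

Given a word $u=a_1\dots a_n$, put $v_{-1}=(0,1)$, $v_0=(1,0)$ and $v_i=a_iv_{i-1}+v_{i-2}$. Write $h_i=h(v_i)$ and $h(u)=h_n$. The first coordinate of $v_n$ is $q(u)$, so $q(u)\le h(u)\le2q(u)$. Also $h_{n-1}/h_n=y_{n+1}\in(1/3,1)$. The point $\xi$ representing $[a_1;\dots,a_n,z]$ satisfies
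\begin{equation}\label{eq:dict}
h_n^2\,|\xi-\xi(v_n)|=\frac1{z+y_{n+1}},
\end{equation}
which is $1/\lambda_{n+1}$ when $z=x_{n+1}$. As $z$ runs over $(1,\infty)$, these points fill an interval $X(u)$ of length at most $h(u)^{-2}$.

The \emph{gap} $G(v)$ is the open interval with centre $\xi(v)$ and radius
\[
r(v)=\frac1{t_v\,h(v)^2},\qquad\text{where }t_v=t-\frac\sigma{\max\{1,p^2\}}\in[t-\kappa,t].
\]
Note that $G(\ell v)\subset G(v)$ for $\ell\in\N$. By \eqref{eq:dict}, the $i$th condition in \eqref{eq:T} says that the point representing $x_1$ is not in $G(v_{i-1})$. Let
\[
B(H)=X\setminus\bigcup_{1\le h(v)<H}G(v).
\]
For $H>2$ the endpoints of $X$ lie in gaps, and $B(H)$ is a finite union of closed intervals, possibly degenerate. For each $u\in T(y,\sigma)$ fix an extension satisfying \eqref{eq:T}, and let $\xi_u$ be the point representing its $x_1$.

\begin{lemma}\label{le:points}
We have $\xi_u\in B(h(u))$ for all $u\in T(y,\sigma)$. For $H\ge10$, each component of $B(H)$ contains $\xi_u$ for at most $C$ words $u$ with $H\le h(u)<2H$.
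\end{lemma}

\begin{proof}
The first part is Legendre's argument. Suppose $\xi_u\in G(v)$ with $1\le h(v)<h(u)$, and choose $0\le i<|u|$ with $h_i\le h(v)<h_{i+1}$. Put $e(p,k)=(p+ky)\xi_u-k$, so that $h(v)|e(v)|<1/2$. The numbers $e(v_i)$ and $e(v_{i+1})$ have opposite signs. Writing $v$ in the basis $v_i,v_{i+1}$, we see that $|e(v)|\ge|e(v_i)|$. Hence
\[
|\det(v,v_i)|=|h(v)e(v_i)-h_ie(v)|\le2h(v)|e(v)|<1.
\]
So $v$ is a multiple of $v_i$ and $\xi_u\in G(v_i)$, contradicting \eqref{eq:T}.

For the second part, let $j$ be the least index with $h_j\ge H$. The component of $\xi_u$ lies between $\xi(v_{j-2})$ and $\xi(v_{j-1})$, hence in $X(a_1\dots a_{j-2})$. All words counted for this component therefore begin with $a_1\dots a_{j-2}$. As $h_{j-2}>H/9$, they have a bounded number of further letters.
\end{proof}

A vector $c$ with $h(c)>2$ is a \emph{branching} if the closure of $G(c)$ lies in a component $I(c)$ of $B(h(c))$. As $H$ increases, a component can only shrink, disappear, or be split in two by a branching. A branching is primitive, since otherwise its position would lie in a lower gap. We say that $c$ is \emph{left-thin} if the left endpoint of $I(c)$ is at distance less than
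\[
r^+(c)=\Big(\frac13+\frac\eta{50}\Big)h(c)^{-2}
\]
from $\xi(c)$. \emph{Right-thin} is defined in the same way.

\begin{lemma}\label{le:branchgood}
Let $c$ be a branching that is neither left-thin nor right-thin. Suppose that $\xi_u\in I(c)$ for some $u\in T(y,\sigma)$ with $h(u)>h(c)$. Then $u$ has a good prefix $g$ with $h(g)>h(c)/3$.
\end{lemma}

\begin{proof}
Let $\xi(c)$ represent $[a_1;\dots,a_n,b]$, with $n\ge0$ and $b\ge2$, and put $g=a_1\dots a_n$. The vectors $v_n$ and $c-v_n$ have heights in $[1,h(c))$, and their positions lie on opposite sides of $\xi(c)$. So $I(c)\subset X(g)$, and $g$ is a prefix of $u$. If $b\ge3$, then $b+y_{n+1}>10/3>t$, and \eqref{eq:dict} would give $\xi(c)\in G(v_n)$. Thus $b=2$ and $h(c)<3h(g)$.

Let $a=y\,g\,J\,g^Ty^T$, with $J$ either junction, and let $\xi$ represent its $x_1$. The vector $c$ is $v_{n+1}$ if $J=2211$, and $v_{n+2}$ if $J=1122$. By \eqref{eq:three} and \eqref{eq:dict}, $|\xi-\xi(c)|=h(c)^{-2}/3$ in both cases. So $I(c)$ contains the neighbourhood of $\xi$ of radius $\eta h(c)^{-2}/50$. For $1\le i\le n+1$ the gap $G(v_{i-1})$ misses $I(c)$, and therefore
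\[
\frac1{\lambda_i(a)}\ge\frac1{t_{v_{i-1}}}+\frac\eta{50}\,\frac{h_{i-1}^2}{h(c)^2}.
\]
By \eqref{eq:q}, $h(c)\le2q(g2)\le64\,h_{i-1}\,q(a_{i+1}\dots a_n)$. Since $50\cdot64^2<10^6$, we get $t_{v_{i-1}}-\lambda_i(a)\ge\kappa\,q(a_{i+1}\dots a_n)^{-2}$. This is \eqref{eq:good}.
\end{proof}

The next lemma shows that thin branchings are sparse. The reason is that a thin side forces a long chain of overlapping gaps next to it.

\begin{lemma}\label{le:sparse}
Let $c,c'$ be branchings with
\[
I(c')\subset I(c),\qquad\eta^{-1}\le h(c)^2<h(c')^2<\frac{h(c)^2}{6\eta}.
\]
If $I(c')$ lies to the right of $G(c)$, then $c$ is not right-thin and $c'$ is not left-thin. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
The two cases are symmetric, and we treat the first. If $c$ is right-thin, then
\[
\frac2{t\,h(c')^2}\le2r(c')\le r^+(c)-r(c)\le\frac\eta{7h(c)^2},
\]
contradicting the bound on $h(c')$.

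Suppose now that $c'$ is left-thin. The left endpoint $\alpha$ of $I(c')$ is the right endpoint of a gap $G(v)$ with $h(v)<h(c')$. This gap meets $I(c)$, so $h(v)\ge h(c)$. Put $\Delta=|\det(v,c')|\ge1$ and $\rho=h(c')/h(v)>1$. We have
\[
r(v)+r(c')\le\xi(c')-\xi(v)<r(v)+r^+(c'),
\]
and by \eqref{eq:det} this gives
\begin{equation}\label{eq:corridor}
\frac{\rho+\rho^{-1}}t\le\Delta<\frac\rho{t_v}+\Big(\frac13+\frac\eta{50}\Big)\frac1\rho.
\end{equation}
In particular $1\le\Delta<\rho/3+0.34/\rho$, whence $\rho>2.6$ and $\Delta<0.4\rho$. As $1-3/t_v\ge0.33\eta$, \eqref{eq:corridor} also gives
\[
\tfrac12\eta\Delta<0.3\,\eta\rho<\rho+\rho^{-1}-3\Delta\le\eta\Delta.
\]
Define vectors $z_i$, with heights $b_i=h(z_i)$, by
\begin{equation}\label{eq:vieta}
z_0=c',\qquad z_1=v,\qquad z_{i+1}=3\Delta z_i-z_{i-1}.
\end{equation}
Neither $\det(z_i,z_{i+1})$ nor $E=b_i^2+b_{i+1}^2-3\Delta b_ib_{i+1}$ depends on $i$. The estimates above show that
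\begin{equation}\label{eq:E}
\tfrac12\eta\Delta b_0b_1<E\le\eta\Delta b_0b_1<0.4\,\eta\,h(c')^2.
\end{equation}
Consequently $2E<h(c)^2$. Since $b_{i-1}b_{i+1}=b_i^2-E$, we have $0<b_{i+1}/b_i<b_i/b_{i-1}<1/2.6$ for as long as $b_i\ge h(c)$. Let $j\ge1$ be the first index with $b_{j+1}<h(c)$.

We claim that $b_{j+1}\ge1$. As $b_{j-1}<3\Delta b_j$, we have
\[
b_{j+1}>\frac{b_j^2}{2b_{j-1}}>\frac{h(c)}{6\Delta}.
\]
If $b_{j+1}<1$, then $6\Delta>\eta^{-1/2}$. So $h(c')\ge\rho\,h(c)>2.5\,\Delta\,h(c)$ would give $h(c')^2>h(c)^2/(6\eta)$, contrary to the hypothesis.

For $1\le i\le j$, the point $\xi(z_{i+1})$ lies to the left of $\xi(z_i)$, at distance $\Delta/(b_ib_{i+1})$. By \eqref{eq:E}, $E>\eta\Delta b_ib_{i+1}$, and so
\[
r(z_i)+r(z_{i+1})\ge\frac{3\Delta b_ib_{i+1}+E}{t\,b_i^2b_{i+1}^2}>\frac\Delta{b_ib_{i+1}}.
\]
Thus consecutive gaps $G(z_i)$ and $G(z_{i+1})$ overlap. The union $U=G(z_1)\cup\dots\cup G(z_j)$ is an interval of length at most $\frac23b_j^{-2}(1-2.6^{-2})^{-1}<b_j^{-2}$.

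Since $1\le b_{j+1}<h(c)$, the gap $G(z_{j+1})$ misses $I(c)$. Its centre is to the left of $\alpha\in I(c)$, so it lies to the left of $I(c)$. The interval $U$ meets this gap and has $\alpha$ in its closure. Therefore $\xi(c)\in U$, and
\[
|\xi(c)-\xi(z_j)|<b_j^{-2}\le\frac1{h(c)\,b_j}.
\]
By \eqref{eq:det}, $z_j$ is a multiple of the primitive vector $c$. Then $G(z_j)\subset G(c)\subset I(c)$, which is impossible because $G(z_j)$ meets $G(z_{j+1})$.
\end{proof}

\subsection{The uniform tail}\label{se:tail}

\begin{proof}[Proof of Proposition~\ref{pr:tail}]
Put $H_0=\eta^{-1/2}h(u_0)\ge10$ and $\Lambda=(6\eta)^{-1/2}$. For $H\ge H_0$, let $\mathcal I(H)$ be the set of components of $B(H)$ containing $\xi_u$ for some $u\in\mathcal N$ with $h(u)\ge H$.

By \eqref{eq:det}, distinct positions of vectors of height less than $H_0$ are at least $H_0^{-2}$ apart. There is such a position between any two components of $B(H_0)$, and every element of $\mathcal I(H_0)$ meets $X(u_0)$. Hence $\#\mathcal I(H_0)\le2+\eta^{-1}$.

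We claim that
\begin{equation}\label{eq:triple}
\#\mathcal I(H')\le3\,\#\mathcal I(H)\quad\text{for }H_0\le H\le H'\le\Lambda H.
\end{equation}
Fix $I\in\mathcal I(H)$. Consider the branchings $c$ with $H\le h(c)<H'$ such that $I(c)\subset I$ and $I(c)$ contains an element of $\mathcal I(H')$. Each of them is left-thin or right-thin. Otherwise Lemma~\ref{le:branchgood} would give, for some $u\in\mathcal N$, a good prefix $g$ with $h(g)>H_0/3>h(u_0)$.

Let $c_1$ be the lowest of these branchings, and suppose for instance that it is left-thin. By Lemma~\ref{le:sparse}, none of the others lies to its left. If there are others, let $c_2$ be the lowest. By the same lemma $c_2$ is not left-thin, so it is right-thin, and none of the remaining ones lies to its right. One lying between $c_1$ and $c_2$ could be neither left-thin nor right-thin. So there are at most two such branchings, and $I$ contains at most three elements of $\mathcal I(H')$. This proves \eqref{eq:triple}.

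By \eqref{eq:triple} and Lemma~\ref{le:points}, for each $j\ge0$ there are at most $C3^j\eta^{-1}|\log\eta|$ words $u\in\mathcal N$ with $\Lambda^jH_0\le h(u)<\Lambda^{j+1}H_0$. By (\textbf{K$_2$}), $D|\log\eta|\to\infty$ as $\eta\to0$, so we may assume $\Lambda^{2D}\ge6$. Each of these words then satisfies
\[
q(u)^{-2s}\le4\cdot6^{-j}q(u_0)^{-2s}.
\]
Finally, a word $u=u_0u'$ with $h(u)<H_0$ has $q(u')<2\eta^{-1/2}$, and there are at most $C/\eta$ such words. Summing,
\[
S_s(\mathcal N)\le C\eta^{-1}|\log\eta|\,q(u_0)^{-2s},
\]
which suffices for small $\eta_0$.
\end{proof}

\section{The modulus of continuity}

We now combine Theorems~\ref{thA} and \ref{thB} with the expansion (\textbf{K$_2$}). The expansion controls the increments of $d$ very close to $3$, Theorem~\ref{thB} controls them on the rest of $(3,3+\eta_0]$, and the two ranges overlap. Reducing $\eta_0$, we assume that $d=2D$ on $(3,3+\eta_0]$ and that
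\begin{equation}\label{eq:lower}
D(3+\eta)\ge\frac{\log|\log\eta|}{2|\log\eta|}\quad\text{for }0<\eta\le\eta_0.
\end{equation}

\begin{proposition}\label{pr:away}
There is $C>0$ such that, for all small $\eps>0$ and all $t\ge3+\eps$,
\[
d(t+\eps)-d(t)\le\frac C{|\log\eps|}.
\]
\end{proposition}

\begin{proof}
For $t\ge3+\eta_0$ this follows from Theorem~\ref{thA} and compactness, as $d$ is constant on $[\sqrt{12},\infty)$. Let $t=3+\eta$ with $\eps\le\eta\le\eta_0$, and put
\[
L=|\log\eps|,\qquad\ell=|\log\eta|\le L,\qquad\ell_*=\tfrac18\sqrt{L\log L}.
\]

Suppose first that $\ell\ge\ell_*$. The derivative of $\ell\mapsto W(e^{c_0}\ell)/\ell$ is $O(\ell^{-2}\log\ell)$. So (\textbf{K$_2$}) gives
\[
d(t+\eps)-d(t)\le d(3+2\eta)-d(3+\eta)=O\Big(\frac{\log\ell}{\ell^2}\Big)=O\Big(\frac1L\Big).
\]

Suppose now that $\ell<\ell_*$. The function $\log\ell/\ell$ decreases for $\ell>e$, and $\ell_*\ge\sqrt L$ for large $L$. So \eqref{eq:lower} gives $D(t)\ge\log L/(4\ell_*)$. By Theorem~\ref{thB},
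\[
d(t+\eps)-d(t)\le2\exp\Big(8\ell_*-\frac{L\log L}{4\ell_*}\Big)=2\exp\big(-\sqrt{L\log L}\,\big),
\]
which is less than $1/L$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
By (\textbf{K$_2$}), $d(3+\eps)|\log\eps|\to\infty$ as $\eps\to0$. So Proposition~\ref{pr:away} provides $\eps_0>0$ such that
\begin{equation}\label{eq:subadd}
d(3+\eta+\eps)<d(3+\eta)+d(3+\eps)
\end{equation}
whenever $0<\eps\le\eps_0$ and $\eta\ge\eps$. This inequality is symmetric in $\eta$ and $\eps$, so it also holds when $0<\eta<\eps\le\eps_0$. Thus $d(t+\eps)-d(t)<d(3+\eps)$ for every $t>3$. For $t\le3$ we have $d(t)=0$ and $d(t+\eps)\le d(3+\eps)$, with equality at $t=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coD}]
Suppose that $D$ is $\gamma$-H\"older on an open interval $U$ meeting $\mathbf E$. Then $D(U)$ is a non-degenerate interval and $D(U\setminus\mathbf E)$ is countable. Hence $\dim_H(\mathbf E\cap U)\ge\gamma$. With Theorem~\ref{thA}, this gives the first assertion.

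The subshift $\Sigma_t$ does not change as $t$ runs over a component of $\R\setminus\mathbf M$, so $\mathbf E\subset\mathbf M$. The same inequality then gives $\gamma\le d(\sup U)$. On the other hand, Theorem~\ref{thB} shows that $D$ is H\"older with exponent $\inf_UD$ on any interval $U$ compactly contained in $(3,3+\eta_0)$. Shrinking $U$ to the point $t$, and using the continuity of $d=2D$, we obtain the second assertion.
\end{proof}

\end{document}
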